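\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{convention}[subsubsection]{Convention}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\SET}{\mathsf{Set}}
\newcommand{\RCK}{\mathsf{Rck}}
\newcommand{\QND}{\mathsf{Qnd}}
\newcommand{\EXT}{\mathsf{Ext}}
\newcommand{\op}{\triangleleft}
\newcommand{\iop}{\triangleleft^{-1}}
\newcommand{\sym}[1]{\underline{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\eV}{\approx_{\V}}
\newcommand{\eW}{\approx_{\W}}
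\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ev}{\varepsilon}
\newcommand{\Cn}[1]{\mathrm{C}_{#1}}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\F}{F}

\begin{document}

\title[Higher coverings relative to an arbitrary subvariety]{Higher coverings of racks and quandles relative to an arbitrary subvariety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F.~Renaud described the double central extensions of racks and quandles, relative to trivial quandles, by a single identity. We solve the same problem for every pair of varieties of racks $\W\subseteq\V$ and in every dimension. Each such pair gives an infinite tower of strongly Birkhoff Galois structures, and we write down identities for the $n$-fold central extensions in terms of identities defining $\W$. The underlying theorem does not use self-distributivity. It holds in any variety $\V$ in which $\W$ is strongly Birkhoff, under a condition on $\W$ alone. When $\W$ is the variety of sets, we determine exactly the varieties $\V$ in which it holds. A five-element example shows that the condition on $\W$ cannot be omitted.
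\end{abstract}
\maketitle

\section{Introduction}
The starting point of this article is the main theorem of F.~Renaud's \cite{RenII}, which identifies the double central extensions of racks and quandles. Centrality is always measured against a subvariety, and in \cite{RenII} this is the subvariety of trivial quandles. We let both the subvariety and the ambient variety be arbitrary, and we work in all dimensions. We begin with the material needed to state the problem.

\subsection{Background and notation}
A \emph{rack} is a set with two binary operations $\op$ and $\iop$ such that
\begin{enumerate}
\item[(R1)] $(x\op a)\iop a=x=(x\iop a)\op a$,
\item[(R2)] $(x\op a)\op b=(x\op b)\op(a\op b)$.
\end{enumerate}
It is a \emph{quandle} if also $a\op a=a$. We write $\RCK$ and $\QND$ for these varieties, and $\SET$ for the subvariety of \emph{trivial quandles}, in which $x\op a=x$. An algebra that is only required to satisfy (R1) is a \emph{right quasigroup}. The \emph{symmetry} $x\mapsto x\op a$ of a rack $X$ is denoted by $\sym a$. The symmetries generate a group $\Inn(X)$ of automorphisms, acting on the right, and $\sym{a\cdot g}=g^{-1}\sym a\,g$ for $g\in\Inn(X)$.

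\subsubsection{Varieties}
Throughout, $\V$ is a variety of finitary algebras and $\W$ is a subvariety. We write $s\eV t$ and $s\eW t$ when the identity $s\approx t$ holds in $\V$ and in $\W$ respectively. Bold letters denote finite tuples. The free $\V$-algebra on a set $X$ is $\F(X)$, the kernel pair of $f$ is $\Eq(f)$, and $\Delta$ is the equality relation. For $X$ in $\V$, let $\Cn0(X)$ be the least congruence whose quotient lies in $\W$. On a free algebra this is the relation $\eW$.

\subsubsection{Galois structures}
We follow \cite[Convention 1.1.3]{RenII}; see \cite{JK} for the general theory. A \emph{Galois structure} $\Gamma$ consists of a category, a full replete reflective subcategory, and a class of regular epimorphisms called \emph{extensions}. This class contains the isomorphisms and the units, is stable under composition, pullback and the reflector, and its members are of effective descent relative to the class.

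A \emph{trivial $\Gamma$-covering} is a pullback, along a unit, of an extension lying in the subcategory. A \emph{$\Gamma$-covering}, or \emph{central extension}, is an extension whose pullback along some extension is a trivial $\Gamma$-covering. A commutative square of extensions is a \emph{double extension} if its comparison map to the pullback is an extension. We call $\Gamma$ \emph{strongly Birkhoff} if the naturality square of the unit at every extension is a double extension. This implies that $\Gamma$ is admissible \cite[Proposition 2.6]{EGV}, so that categorical Galois theory applies to it.

The pair $\W\subseteq\V$, with the surjections as extensions, gives a Galois structure $\Gamma^0$. Once $\Gamma^{n-1}$ is defined, its extensions are called \emph{$n$-fold extensions}. They are the objects of a category $\EXT^n\V$ whose morphisms are commutative squares. We say that \emph{$\Gamma^n$ exists} if this category, its subcategory of $\Gamma^{n-1}$-coverings and the class of double extensions again form a Galois structure $\Gamma^n$.

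\subsection{Towards other subvarieties}
Suppose first that $\W=\SET$. V.~Even \cite{Even} proved that the $\Gamma^0$-coverings of quandles are the coverings of M.~Eisermann \cite{Eis}, that is, the surjections $f$ for which $f(a)=f(b)$ implies $\sym a=\sym b$. This was extended to racks in \cite{RenI}. Renaud then proved that $\Gamma^1$ is strongly Birkhoff, and that a double extension with initial kernel pairs $\theta_1$ and $\theta_2$ is a $\Gamma^1$-covering exactly when
\begin{equation}\label{EqRenaud}
x\op a\iop b\op c\iop d=x\quad\text{whenever}\quad a\mathrel{\theta_1}b\mathrel{\theta_2}c\mathrel{\theta_1}d\mathrel{\theta_2}a
\end{equation}
\cite[Theorems 2.3.2 and 4.2.2]{RenII}. The higher-dimensional theory for $\SET$ in $\RCK$ or $\QND$ is announced in \cite{RenII,RV}, and we make no claim of novelty for these two pairs.

Much less has been published about other subvarieties. V.~Even, M.~Gran and A.~Montoli \cite{EGM} showed that symmetric quandles form an admissible subvariety of $\QND$, and described the $\Gamma^0$-coverings relative to abelian symmetric quandles. The $\Gamma^0$-coverings for $\QND\subseteq\RCK$ are determined in \cite{RenI}. We know of no corresponding results for involutive, medial or nilpotent quandles.

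The general theory does not cover these cases. The tower $(\Gamma^n)$, which goes back to G.~Janelidze's work on groups \cite{Jan}, was constructed for semi-abelian categories in \cite{EGV} and for exact Mal'tsev categories by T.~Everaert \cite{Ev14}, but $\RCK$ and $\QND$ are not Mal'tsev. Renaud and T.~Van der Linden \cite{RV} prove that higher coverings are symmetric in any tower of strongly Birkhoff structures. They point out that they have no general result carrying the strong Birkhoff condition from one level to the next.

\subsection{Content}
Our main result is Theorem \ref{ThmMain}. It assumes that $\W$ either is a Mal'tsev variety or \emph{has heads} (Definition \ref{DefHeads}), as every variety of right quasigroups does. It states that \emph{if $\Gamma^0$ is strongly Birkhoff, then every $\Gamma^n$ exists and is strongly Birkhoff, and the $\Gamma^{n-1}$-coverings are the $n$-fold extensions satisfying the term condition of Definition \ref{DefCovering}}. The hypotheses hold for all pairs of varieties of racks.

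For racks we turn the term condition into identities. Suppose for instance that $\W$ is defined in $\V$ by $x\cdot w(\by)\approx x$, where $w$ is a group word in the symmetries of variables other than $x$. Then the double central extensions are those for which
\[
x\cdot w(\mathbf a)\,w(\mathbf b)^{-1}w(\mathbf c)\,w(\mathbf d)^{-1}=x\quad\text{whenever}\quad \mathbf a\mathrel{\theta_1}\mathbf b\mathrel{\theta_2}\mathbf c\mathrel{\theta_1}\mathbf d\mathrel{\theta_2}\mathbf a .
\]
The word $w=y$ gives \eqref{EqRenaud}. Theorems \ref{ThmBalanced} and \ref{ThmUnbalanced} treat arbitrary identities and arbitrary $n$.

Section \ref{SecBirkhoff} collects the properties of higher extensions that we use, and shows that every subvariety of a variety of racks is strongly Birkhoff. In Section \ref{SecCoverings} we define higher coverings, study them through a commutator, and compute this commutator for racks. In Section \ref{SecMain} we prove that they are the Galois-theoretic coverings. We then show that the strong Birkhoff hypothesis is necessary for this description when $\W=\SET$ (Theorem \ref{ThmSet}), and that the hypothesis on $\W$ cannot be omitted (Example \ref{ExPointed}). Section \ref{SecFurther} lists what remains open.

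\section{Higher extensions and the strong Birkhoff condition}\label{SecBirkhoff}

\subsection{Basic properties of higher extensions}
Let $[n]=\{1,\dots,n\}$. An \emph{$n$-cube} $A$ in $\V$ is a family of algebras $A_S$, for $S\subseteq[n]$, with commuting homomorphisms $A_S\to A_T$ for $S\subseteq T$, written $a\mapsto a_T$. We put $A_\top=A_\emptyset$. By \cite[Section 1]{EGoeV}, $A$ is an $n$-fold extension if and only if, for each $S\neq[n]$, every compatible family $(a_T)_{T\supsetneq S}$ comes from an element of $A_S$. This condition is symmetric in the $n$ directions. A $0$-fold extension is an algebra.

Singling out the last direction, we regard an $(n+1)$-cube as a morphism of $n$-cubes $f\colon A\to B$. It is an $(n+1)$-fold extension exactly when $B$ is an $n$-fold extension and $f$ has the following lifting property.
\begin{enumerate}
\item[(L)] For every $S\subseteq[n]$, every $b\in B_S$ and every compatible family $(a_T)_{T\supsetneq S}$ in $A$ with $f(a_T)=b_T$, some $a\in A_S$ maps to $b$ and to all the $a_T$.
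\end{enumerate}
The next lemma is standard; compare \cite{EGoeV,RV}. Pullbacks are taken vertex by vertex.

\begin{lemma}\label{LemCubes}
Let $B$ be an $n$-fold extension and let $f\colon A\to B$ satisfy {\rm(L)}.
\begin{enumerate}
\item Each $f_S$ is surjective, and $A$ is an $n$-fold extension.
\item Property {\rm(L)} is stable under composition and pullback. If the pullback of $g\colon D\to B$ along $f$ satisfies {\rm(L)}, then so does $g$.
\item If $g\colon D\to B$ satisfies {\rm(L)} and $f'\colon D\times_BA\to D$ is the pullback of $f$, then the morphism of $(n+1)$-cubes $f'\to f$ satisfies {\rm(L)}.
\item There is a morphism $E\to B$ satisfying {\rm(L)} such that each $E_S$ is empty or free on a non-empty set.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given $b\in B_S$, lift the elements $b_T$, for $T\supseteq S$, by descending induction on $T$. Next, for $S\ne[n]$, the image of a compatible family $(a_T)_{T\supsetneq S}$ comes from some $b\in B_S$, and (L) applies.

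(2) Stability is immediate. For the last claim, given $b\in B_S$ and a family $(d_T)$ over it, lift $b$ to $a\in A_S$ and apply (L) for the pullback to $a$ and the family $(a_T,d_T)$.

(3) At the vertices of $D$ the condition is (L) for $g$. At the vertex $(D\times_BA)_S$ we are given $a\in A_S$ and a family that includes some $d\in D_S$ with $g(d)=f(a)$. The pair $(d,a)$ is the required element.

(4) By descending induction on $S$, let $E_S$ be free on the set of pairs $(b,(e_T)_{T\supsetneq S})$ as in (L). This set is an algebra, onto which $E_S$ maps by evaluation.
\end{proof}

In particular all maps in an $n$-fold extension are surjective. The $n$-cubes form a Barr-exact category, so a morphism that is surjective at each vertex is the coequalizer of its kernel pair and is of effective descent \cite{JT}. By (2), along a morphism satisfying (L), the equivalence with descent data restricts to the morphisms satisfying (L). Hence the $(n+1)$-fold extensions, as a class of morphisms of $\EXT^n\V$, meet all the requirements for a Galois structure that do not involve the reflector.

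\begin{lemma}\label{LemSections}
Let $f\colon A\to B$ satisfy {\rm(L)}, and list the subsets of $[n]$ in order of decreasing cardinality.
\begin{enumerate}
\item For each $a\in A_\top$, the underlying morphism of cubes of sets has a section $\sigma$ with $\sigma f(a)=a$.
\item Suppose that each $B_S$ is free. A section $\sigma$ by homomorphisms, defined on the vertices preceding $S$, extends to all vertices. On a given free generator $z$ of $B_S$ one may prescribe any value $a\in A_S$ such that $f(a)=z$ and $a_T=\sigma(z_T)$ for all $T\supsetneq S$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\sigma$ is defined before $S$, then (L) gives, for each $b\in B_S$, an element of $A_S$ over $b$ and over the $\sigma(b_T)$. For (1), choose one for every $b$, taking $a_S$ when $b=f(a_S)$. For (2), choose one for every free generator.
\end{proof}

\subsection{Path terms and heads}
Two elements of a rack are identified in $\SET$ when a sequence of symmetries leads from one to the other. For a general subvariety, the following terms replace such sequences.

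\begin{definition}
A \emph{path term} is a term $u(x,\by)$ such that $u(x,\by)\eW x$.
\end{definition}

\begin{lemma}\label{LemPaths}
The following conditions are equivalent:
\begin{enumerate}
\item $\Gamma^0$ is strongly Birkhoff;
\item whenever $s(\bz)\eW s'(\bz)$, there is a path term $u$ with $u(s(\bz),\bz)\eV s'(\bz)$;
\item for every $X$ in $\V$, the congruence $\Cn0(X)$ consists of the pairs $(a,u(a,\bc))$, where $u$ is a path term and $a$, $\bc$ lie in $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition (1) says that every surjection maps each $\Cn0$-class onto a $\Cn0$-class. Applying this to the class of $x$ and the surjection $\F(x,\bz)\to\F(\bz)$ with $x\mapsto s(\bz)$ gives (2).

The pairs $(s(\bc),s'(\bc))$ with $s\eW s'$ form a reflexive, symmetric and compatible relation on $X$, whose transitive closure is $\Cn0(X)$. Path terms are closed under composition in their first variable, so (2) implies (3). Finally, (3) implies (1) because the parameters $\bc$ lift along surjections.
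\end{proof}

\begin{remark}\label{RemCorrection}
We shall use (2) to correct terms. If $r(s(\bz),\bz)\eW s'(\bz)$, then there is a term $r'(x,\bz)\eW r(x,\bz)$ with $r'(s(\bz),\bz)\eV s'(\bz)$, namely $r'=u(r(x,\bz),\bz)$ for a suitable path term $u$. The corrected term may involve variables of $\bz$ that do not occur in $r$.
\end{remark}

\begin{definition}\label{DefHeads}
A variety \emph{has heads} if, for every term $s(\bz)$ with $\bz=(z_1,\dots,z_k)$ and $k\geq1$, there are an index $j$ and terms $p(x,\bz)$, $q(x,\bz)$ such that the variety satisfies
\[
p(z_j,\bz)\approx s(\bz),\qquad q(p(x,\bz),\bz)\approx x\approx p(q(x,\bz),\bz).
\]
\end{definition}

\begin{example}\label{ExHeads}
Every term in $\op$ and $\iop$ has the form $z_j\op^{\pm1}s_1(\bz)\cdots\op^{\pm1}s_l(\bz)$, bracketed from the left. As in \cite{RenII}, we call $z_j$ its \emph{head}. Replacing this leftmost occurrence of $z_j$ by $x$ gives $p$, and (R1) gives its inverse $q$. So every variety of right quasigroups has heads. The same argument applies when there are several pairs of operations satisfying (R1), as for non-degenerate set-theoretic solutions of the Yang--Baxter equation. Any variety with an underlying group structure has heads too, with $p=xz_1^{-1}s(\bz)$.
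\end{example}

For $\SET\subseteq\QND$, the next result comes from the permutability of orbit congruences \cite{EG}. Our proof does not require $\Cn0$ to be an orbit congruence.

\begin{proposition}\label{PropBirkhoff}
If $\V$ has heads, then for every subvariety $\W$ the structure $\Gamma^0$ is strongly Birkhoff, and $\W$ has heads.
\end{proposition}
\begin{proof}
The last assertion is clear. Let $s(\bz)\eW s'(\bz)$, adding a variable if $\bz$ is empty, and choose $j$, $p$, $q$ for $s$ in $\V$. Put $r(\bz)=q(s'(\bz),\bz)$, so that $r(\bz)\eW z_j$, and define
\[
u(x,\bz)=p\bigl(r(z_1,\dots,z_{j-1},q(x,\bz),z_{j+1},\dots,z_k),\ \bz\bigr).
\]
Then $u(x,\bz)\eW p(q(x,\bz),\bz)\eW x$. Since $q(s(\bz),\bz)\eV z_j$, we also have $u(s(\bz),\bz)\eV p(r(\bz),\bz)\eV s'(\bz)$. Now apply Lemma \ref{LemPaths}.
\end{proof}

\section{Higher coverings}\label{SecCoverings}

Let $A$ be an $n$-fold extension, and write $\theta_i$ for the kernel pair of $A_\top\to A_{\{i\}}$. An \emph{$n$-matrix} in $A$ is a family $(y_v)_{v\in\{0,1\}^n}$ in $A_\top$ such that $y_v\mathrel{\theta_i}y_{v'}$ whenever $v$ and $v'$ differ only in the $i$-th coordinate. We put $\mathbf 1=(1,\dots,1)$. The following definition is modelled on the rigid horns of \cite[Section 3.4]{RenII}.

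\begin{definition}\label{DefCovering}
A \emph{horn} in $A$ consists of a path term $u$, a \emph{head} $a\in A_\top$ and a tuple $\by$ of $n$-matrices. Its \emph{endpoints} are the $2^n$ elements $u(a,\by_v)$. We call $A$ an \emph{$n$-fold covering} (relative to $\W$) if every horn satisfies
\[
u(a,\by_v)=a\ \text{ for all }v\neq\mathbf 1\qquad\Longrightarrow\qquad u(a,\by_{\mathbf 1})=a.
\]
\end{definition}

This condition is symmetric in the $n$ directions and does not mention $\V$.

\begin{convention}\label{ConvStanding}
Until the end of Section \ref{SecCharacterization}, we assume that $\Gamma^0$ is strongly Birkhoff, and that $\W$ has heads or is a Mal'tsev variety.
\end{convention}

In the Mal'tsev case, Remark \ref{RemCorrection} and Lemma \ref{LemPaths} provide a Mal'tsev term $m$ for $\W$ and a path term $u_0$ such that
\begin{equation}\label{EqMaltsev}
m(x,y,y)\eV x,\qquad u_0(m(x,x,y),x,y)\eV y,\qquad\text{and hence}\quad u_0(x,x,x)\eV x.
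\end{equation}

\subsection{A relative commutator}
Rather than work with horns directly, we use a commutator defined through free algebras. It plays the part of the relative commutators of \cite{Ev07,EGV}.

Let $X$ be in $\V$, with congruences $\theta_1,\dots,\theta_n$. Write $\gen a$ for the generator of $\F(X)$ given by $a\in X$, and $\ev\colon\F(X)\to X$ for evaluation. Let $\hat\theta_i$ be the kernel pair of $\F(X)\to\F(X/\theta_i)$. It is generated by the pairs $(\gen a,\gen b)$ with $a\mathrel{\theta_i}b$.

\begin{definition}
Let $\equiv$ be the congruence $\Cn0(\F(X))\cap\hat\theta_1\cap\dots\cap\hat\theta_n$ on $\F(X)$. We define
\[
[\theta_1,\dots,\theta_n]_\W=\{(\ev s,\ev s')\mid s\equiv s'\}.
\]
For an $n$-fold extension $A$, we write $\Cn n(A)$ for this relation on $A_\top$.
\end{definition}

For $n=0$ this agrees with the earlier notation, by Lemma \ref{LemPaths}. The following properties come directly from the definition.
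\begin{enumerate}
\item[(C1)] The commutator is reflexive, symmetric and compatible with the operations. For $n\ge1$ it is contained in each $\theta_i$ and in $[\theta_1,\dots,\theta_{n-1}]_\W$.
\item[(C2)] If a map of sets $g\colon X\to X'$ carries each $\theta_i$ into $\theta_i'$, then $\F(g)$ preserves $\equiv$. If $g$ is also a homomorphism, it preserves the commutator.
\item[(C3)] If $r(x,\bz)\eW r(x',\bz)$, and $a\mathrel{\theta_i}b$ for all $i$, then $r(\gen a,\mathbf t)\equiv r(\gen b,\mathbf t)$ for every tuple $\mathbf t$ in $\F(X)$.
\end{enumerate}
The key point is that $s$ can always be taken to be a generator.

\begin{proposition}\label{PropNormalForm}
If $(a,b)\in[\theta_1,\dots,\theta_n]_\W$, then there is $t\in\F(X)$ with $t\equiv\gen a$ and $\ev t=b$.
\end{proposition}
\begin{proof}
Choose $s\equiv s'$ with $\ev s=a$ and $\ev s'=b$. By (C1), $a\mathrel{\theta_i}b$ for all $i$.

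Suppose that $\W$ has heads. Write $s=s(\bz)$ for a non-empty tuple $\bz$ of distinct generators, and choose $j$, $p$, $q$ for $s$ in $\W$. By Remark \ref{RemCorrection} we may assume that $p(z_j,\bz)\eV s(\bz)$. Two more applications of that remark give terms $Q$ and $P$ with
\begin{align*}
Q(x',x,\bz)&\eW q(x',\bz), & Q(p(x,\bz),x,\bz)&\eV x,\\
P(x',x,\bz)&\eW p(x',\bz), & P(Q(x,z_j,\bz),x,\bz)&\eV x.
\end{align*}
Put $\bc=\ev\bz$, and define an endomorphism $\varphi$ of $\F(X)$ by
\[
\varphi\gen d=Q\bigl(\gen{p(d,\bc)},\gen d,\bz\bigr)\qquad(d\in X).
\]
Then $\ev\varphi=\ev$. If $d\mathrel{\theta_i}d'$, then $\varphi\gen d\mathrel{\hat\theta_i}\varphi\gen{d'}$. So $\varphi$ preserves each $\hat\theta_i$, and hence $\equiv$. Since $p(c_j,\bc)=a$, we have $\varphi(z_j)=Q(\gen a,z_j,\bz)$.

Now let $r=Q(s',z_j,\bz)$ and $t=P(\varphi(r),\gen b,\bz)$. We have $r\equiv Q(s,z_j,\bz)=z_j$. Using (C3) for the middle variable of $P$, we obtain
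\[
t\equiv P(\varphi(z_j),\gen a,\bz)=P(Q(\gen a,z_j,\bz),\gen a,\bz)=\gen a,
\]
while $\ev t=P(Q(b,c_j,\bc),b,\bc)=b$.

If $\W$ is Mal'tsev, take $t=u_0(m(\gen a,s,s'),\gen a,\gen b)$. By \eqref{EqMaltsev} and (C3), $\ev t=b$ and $t\equiv u_0(\gen a,\gen a,\gen a)=\gen a$.
\end{proof}

\begin{corollary}
The relation $[\theta_1,\dots,\theta_n]_\W$ is a congruence.
\end{corollary}
\begin{proof}
If it contains $(a,b)$ and $(a,c)$, then $b=\ev t$ and $c=\ev t'$ with $t\equiv\gen a\equiv t'$, so it contains $(b,c)$. Together with (C1) this proves the claim.
\end{proof}

\begin{corollary}\label{CorLifting}
An $(n+1)$-fold extension $f\colon A\to B$ maps each class of $\Cn n(A)$ onto a class of $\Cn n(B)$.
\end{corollary}
\begin{proof}
Classes are mapped into classes by (C2). Let $(f(a),b)\in\Cn n(B)$, and choose $t\equiv\gen{f(a)}$ with $\ev t=b$. Take a section $\sigma$ through $a$ as in Lemma \ref{LemSections}(1). Being a morphism of cubes, it preserves each $\theta_i$. By (C2), $\F(\sigma)(t)\equiv\gen a$. So $\ev\F(\sigma)(t)$ lies in the class of $a$, and its image under $f$ is $\ev t=b$.
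\end{proof}

\subsection{Kernel pairs and horns}
Let $n\geq1$ and let $f\colon A\to B$ be an $n$-fold extension. Its kernel pair $\Eq(f)$ is an $(n-1)$-fold extension with top algebra $\theta_n\subseteq A_\top^2$, on which $\theta_1,\dots,\theta_{n-1}$ are taken componentwise. An $n$-matrix $(y_v)$ in $f$ is thus the same thing as an $(n-1)$-matrix $((y_{v0},y_{v1}))_v$ in $\Eq(f)$. As in the semi-abelian theory \cite{EGV}, the commutator can be computed from the kernel pair.

\begin{proposition}\label{PropKernelPair}
For $(a,b)\in\theta_n$, the following conditions are equivalent:
\begin{enumerate}
\item $(a,b)\in\Cn n(f)$;
\item $(a,b)$ is related to $(a,a)$ by $\Cn{n-1}(\Eq(f))$;
\item $(a,b)$ is related to some $(c,c)$ by $\Cn{n-1}(\Eq(f))$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\pi_0,\pi_1\colon\Eq(f)\to A$ be the projections. By Lemma \ref{LemCubes}(3), the morphism $(\pi_1,f)\colon\pi_0\to f$ is an $(n+1)$-fold extension. If (1) holds, Corollary \ref{CorLifting} gives a pair $(a',b)$ related to $(a,a)$ by $\Cn n(\pi_0)$. By (C1) this congruence lies in $\Eq(\pi_0)\cap\Cn{n-1}(\Eq(f))$. So $a'=a$ and (2) holds. Clearly (2) implies (3).

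Assume (3), and choose $t\equiv\gen{(c,c)}$ in $\F(\theta_n)$ with $\ev t=(a,b)$. The elements $\F(\pi_0)(t)$ and $\F(\pi_1)(t)$ are both related to $\gen c$ by $\Cn0$ and by $\hat\theta_1,\dots,\hat\theta_{n-1}$. They are related to each other by $\hat\theta_n$, and their values are $a$ and $b$. This gives (1).
\end{proof}

\begin{corollary}\label{CorHorns}
Let $A$ be an $n$-fold extension. A pair $(a,b)$ lies in $\Cn n(A)$ if and only if some horn with head $a$ has endpoint $b$ at $\mathbf 1$ and endpoint $a$ at every other $v$. In particular, $A$ is an $n$-fold covering if and only if $\Cn n(A)=\Delta$.
\end{corollary}
\begin{proof}
For $n=0$ this is Lemma \ref{LemPaths}. For $n\geq1$, such a horn is the same thing as a horn in the kernel pair with head $(a,a)$, endpoint $(a,b)$ at $\mathbf 1$, and endpoint $(a,a)$ elsewhere. We conclude by induction and Proposition \ref{PropKernelPair}.
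\end{proof}

\subsection{The case of racks}\label{SecRacks}
Let $\V$ be a variety of racks. Convention \ref{ConvStanding} then holds for every $\W$, by Proposition \ref{PropBirkhoff}. For a group word $w$, we write $w(a,\bc)\in\Inn(X)$ for its value on the symmetries of the elements $a,\bc$ of a rack $X$. Modulo the rack axioms, each term has the form $x\cdot w$, where $x$ is its head. We call an identity \emph{balanced} if its two sides have the same head. Such an identity is equivalent to one of the form $x\cdot w(x,\by)\approx x$.

For a word $w(x,\by)$, put
\[
w^\flat=\begin{cases}w&\text{if $x$ does not occur in $w$,}\\ x^{-1}w^{-1}xw&\text{otherwise.}\end{cases}
\]
For a family $(g_v)_{v\in\{0,1\}^n}$ in a group, define its \emph{alternating product} by
\[
\partial_0(g)=g,\qquad \partial_n(g_v)=\partial_{n-1}(g_{v0})\,\partial_{n-1}(g_{v1})^{-1}.
\]
For instance, $\partial_2(g_v)=g_{00}\,g_{10}^{-1}g_{11}\,g_{01}^{-1}$.

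\begin{theorem}\label{ThmBalanced}
Let $\W$ be defined within $\V$ by the identities $x\cdot w(x,\by)\approx x$, for $w$ in a set $\Sigma$, and let $A$ be an $n$-fold extension in $\V$. Then $\Cn n(A)$ is the equivalence relation generated by the pairs
\[
\bigl(a,\ a\cdot\partial_n(w(a,\by_v))\bigr)\qquad\text{and}\qquad\bigl(a,\ a\cdot\partial_n(w^\flat(z_v,\by_v))\bigr),
\]
where $w\in\Sigma$, $a\in A_\top$, and $z$ and the entries of $\by$ are $n$-matrices. Hence $A$ is an $n$-fold covering if and only if, for all such data,
\begin{equation}\label{EqIdentities}
a\cdot\partial_n(w(a,\by_v))=a\qquad\text{and}\qquad a\cdot\partial_n(w^\flat(z_v,\by_v))=a.
\end{equation}
These two identities coincide when $x$ does not occur in $w$.
\end{theorem}
\begin{proof}
Let $R_n(A)$ be the equivalence relation in the statement, and let $M_n(A)\leq\Inn(A_\top)$ be generated by the elements $\partial_n(w^\flat(z_v,\by_v))$. Each $g\in\Inn(A_\top)$ sends matrices to matrices, and $w(a\cdot g,\bc\cdot g)=g^{-1}w(a,\bc)g$ for every word $w$. So $M_n(A)$ is normal and $R_n(A)$ is invariant under $\Inn(A_\top)$. Moreover, $R_n(A)$ contains $(a,a\cdot h)$ for all $h\in M_n(A)$. We write $g\sim g'$ for congruence modulo $M_n(A)$. We prove the following by induction on $n$, for all $A$:
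\begin{enumerate}
\item[(a)] if $(a,b)\in R_n(A)$, then $\sym a\sim\sym b$;
\item[(b)] $R_n(A)=\Cn n(A)$.
\end{enumerate}

Let $n=0$. If $b=a\cdot w(a,\bc)$, then $\sym a^{-1}\sym b$ is the commutator of $\sym a$ and $w(a,\bc)$, which lies in $M_0(A)$ for either form of $w^\flat$. For the pairs of the second kind, (a) follows from normality, as it does for every $n$. By (a) and invariance, $R_0(A)$ is a congruence. Its quotient lies in $\W$. Conversely, the generating pairs collapse in every quotient lying in $\W$, since $w^\flat$ acts trivially there. This proves (b).

Let $n\geq1$, and let $A'$ be the kernel pair of $A$ in the last direction. The two projections $A'_\top\to A_\top$ are surjective, so we may write each element of $\Inn(A'_\top)$ as a pair $(g_0,g_1)$ of elements of $\Inn(A_\top)$. We have
\begin{equation}\label{EqM}
(g_0,g_1)\in M_{n-1}(A')\quad\Longrightarrow\quad g_0\sim g_1,
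\end{equation}
because this holds for the generators by the definition of $\partial_n$. Suppose that $(a,b)$ and $(a',b')$ are related by $R_{n-1}(A')$. Then (a) for $A'$ and \eqref{EqM} give $\sym a^{-1}\sym{a'}\sim\sym b^{-1}\sym{b'}$, so that
\begin{equation}\label{EqTransfer}
\sym a\sim\sym b\quad\Longleftrightarrow\quad\sym{a'}\sim\sym{b'}.
\end{equation}

Each generating pair of $R_n(A)$ has the form $(a,a\cdot g_0g_1^{-1})$, where $(a,a)$ and $(a\cdot g_0,a\cdot g_1)$ form a generating pair of $R_{n-1}(A')$. By \eqref{EqTransfer}, $\sym{a\cdot g_0}\sim\sym{a\cdot g_1}$. By (b) for $A'$ and Proposition \ref{PropKernelPair}, $(a\cdot g_0,a\cdot g_1)\in\Cn n(A)$. Applying $g_1^{-1}$, we obtain (a) and the inclusion $R_n(A)\subseteq\Cn n(A)$.

For the reverse inclusion, it suffices by Proposition \ref{PropKernelPair} to show that the subset $R_n(A)$ of $A'_\top=\theta_n$ is a union of classes of $R_{n-1}(A')$. Let $(a,b)$ and $(a\cdot g_0,b\cdot g_1)$ form a generating pair of $R_{n-1}(A')$, and suppose that one of the two lies in $R_n(A)$. Then $\sym a\sim\sym b$, by (a) and \eqref{EqTransfer}. We claim that
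\begin{equation}\label{EqClaim}
(a\cdot g_0,\ a\cdot g_1)\in R_n(A).
\end{equation}
For a pair of the second kind this follows from \eqref{EqM}. For a pair of the first kind,
\[
g_0=\partial_{n-1}(w(a,\by_{v0})),\qquad g_1=\partial_{n-1}(w(b,\by_{v1}))\sim g_1':=\partial_{n-1}(w(a,\by_{v1})).
\]
Here $(a,a\cdot g_0(g_1')^{-1})$ is a generating pair of $R_n(A)$, so $a\cdot g_0$ is related to $a\cdot g_1'$, and hence to $a\cdot g_1$. This proves \eqref{EqClaim}. It follows that $(a\cdot g_0,b\cdot g_1)\in R_n(A)$ if and only if $(a\cdot g_1,b\cdot g_1)\in R_n(A)$, that is, if and only if $(a,b)\in R_n(A)$.
\end{proof}

\begin{example}
For $\W=\SET$, take $w=y$. Then \eqref{EqIdentities} is Eisermann's condition when $n=1$ and is \eqref{EqRenaud} when $n=2$. For involutive quandles in $\QND$, take $w=y^2$. The double coverings are then defined by
\[
\sym a^{2}\,\sym b^{-2}\,\sym c^{2}\,\sym d^{-2}=1\quad\text{whenever}\quad a\mathrel{\theta_1}b\mathrel{\theta_2}c\mathrel{\theta_1}d\mathrel{\theta_2}a.
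\]
For medial quandles, take $w=y_1y_2^{-1}y_3y_1^{-1}y_2y_3^{-1}$. For quandles whose group $\Inn$ is nilpotent of class less than $k$ (see \cite{Dar}), take the iterated commutator $w=[y_1,\dots,y_k]$. In each of these cases one identity describes the $n$-fold coverings.

For $\QND\subseteq\RCK$, take $w=x$. Both identities are then vacuous for $n\geq1$, so every $n$-fold extension is a covering. For $n=1$ this agrees with \cite{RenI}.
\end{example}

\subsection{Subvarieties of racks with an unbalanced identity}\label{SecUnbalanced}
The remaining subvarieties are those which do not contain $\SET$, such as the symmetric quandles of \cite{EGM}; see \cite{BF} for their Mal'tsev properties. Since Definition \ref{DefCovering} does not involve $\V$, we may take $\V=\RCK$.

Identifying variables in an unbalanced identity of $\W$ gives a word $g$ with $x\cdot g(x,y)\eW y$. Replacing $g$ by $g(x,x)^{-1}g(x,y)$, we may assume that $g(x,x)=1$. Put $\lambda(x,y)=x\cdot g(x,y)$. In the presence of $\lambda(x,y)\approx y$, an identity $x\cdot w\approx y$ is equivalent to the balanced identity $x\cdot w\approx\lambda(x,y)$. So $\W$ is defined in $\RCK$ by $\lambda(x,y)\approx y$ and a set $\Sigma_0$ of balanced identities, which can be taken finite if $\W$ is finitely based. Let $\W^\sharp\supseteq\W$ be the variety of racks defined by $\Sigma_0$ and the two balanced identities
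\[
z\op\lambda(x,y)\approx z\op y,\qquad\lambda(x,y\op z)\approx\lambda(x,y)\op z.
\]
Theorem \ref{ThmBalanced} applies to $\W^\sharp$.

\begin{theorem}\label{ThmUnbalanced}
For $n\geq1$, an $n$-fold extension of racks is a covering relative to $\W$ if and only if it is a covering relative to $\W^\sharp$ and $\lambda(a,b)=b$ for all $(a,b)\in\theta_1\cap\dots\cap\theta_n$.
\end{theorem}
\begin{proof}
We first show that every balanced identity $x\cdot w(x,\by)\approx x$ of $\W$ holds in each rack $X$ of $\W^\sharp$. For $a\in X$, the map $\lambda(a,-)$ fixes $a$ and commutes with $\Inn(X)$, so it fixes the orbit of $a$ pointwise. Hence every orbit is a subrack belonging to $\W$. Each $c\in X$ has the same symmetry as $\lambda(a,c)$, which lies in the orbit of $a$. So $a\cdot w(a,\bc)$ can be computed within that orbit, where it equals $a$.

Write $\equiv$ and $\equiv^\sharp$ for the congruences on $\F(A_\top)$ attached to $\W$ and $\W^\sharp$. The second is contained in the first. Also $\lambda(\gen a,\gen b)\equiv\gen b$ for $(a,b)\in\bigcap_i\theta_i$. By Corollary \ref{CorHorns}, both conditions are therefore necessary.

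Conversely, assume both conditions and let $t\equiv\gen a$. Write $t=\gen b\cdot h$, with $h$ a word in the generators. Distinct generators of the free rack $\F(A_\top/\theta_i)$ lie in distinct orbits, so $a\mathrel{\theta_i}b$ for all $i$. Put $t'=\lambda(\gen a,\gen b)\cdot h$. Then $t'\equiv t\equiv\gen a$ and $\ev t'=\ev t$. The identity $t'\approx\gen a$ is balanced, so $t'\equiv^\sharp\gen a$, and hence $\ev t=a$. Proposition \ref{PropNormalForm} now gives $\Cn n(A)=\Delta$.
\end{proof}

\section{The $\Gamma^{n-1}$-coverings (or $n$-fold central extensions)}\label{SecMain}
We return to a general pair $\W\subseteq\V$ as in Convention \ref{ConvStanding}. We first build a Galois structure $\Lambda^n$ from the $n$-fold coverings, and then show that it is $\Gamma^n$.

\subsection{Centralizing higher extensions}
For an $n$-fold extension $A$, let $L_nA$ be the cube obtained by replacing $A_\top$ with $A_\top/\Cn n(A)$. It is well defined by (C1), and it is again an $n$-fold extension.

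\begin{proposition}\label{PropLambda}
The functor $L_n$ reflects $\EXT^n\V$ onto the $n$-fold coverings. With the $(n+1)$-fold extensions, it gives a strongly Birkhoff Galois structure $\Lambda^n$. An $(n+1)$-fold extension $f\colon A\to B$ is a trivial $\Lambda^n$-covering if and only if $\Cn n(A)\cap\Eq(f_\top)=\Delta$.
\end{proposition}
\begin{proof}
A morphism of cubes that is surjective at $\top$ and bijective elsewhere satisfies (L). This applies to $A\to L_nA$, so $\Cn n(L_nA)=\Delta$ by Corollary \ref{CorLifting}. Thus $L_nA$ is an $n$-fold covering, and (C2) gives the universal property. If $f$ satisfies (L), so does $L_nf$: at $\top$, choose a representative in $B_\top$ and apply (L) for $f$. Hence $\Lambda^n$ is a Galois structure.

The comparison map $A\to B\times_{L_nB}L_nA$ is bijective away from $\top$, and it is surjective at $\top$ by Corollary \ref{CorLifting}. So it satisfies (L), and $\Lambda^n$ is strongly Birkhoff. If $\Cn n(A)\cap\Eq(f_\top)=\Delta$, this map is an isomorphism and $f$ is trivial. Conversely, if $f$ is trivial, then $A_\top$ embeds in $B_\top\times D_\top$ through $f$ and a morphism to some $n$-fold covering $D$. By (C2), the intersection is $\Delta$.
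\end{proof}

\subsection{Higher coverings and pullbacks}

\begin{proposition}\label{PropPullback}
Let $f\colon A\to B$ and $e\colon E\to B$ be $n$-fold extensions, and let $f'$ be the pullback of $f$ along $e$. Then $f$ is an $n$-fold covering if and only if $f'$ is one. In particular, every $\Lambda^{n-1}$-covering is an $n$-fold covering.
\end{proposition}
\begin{proof}
By Lemma \ref{LemCubes}(3) and Corollary \ref{CorLifting}, the projection to $A_\top$ maps $\Cn n(f')$ onto $\Cn n(f)$. By (C1), the projection to $E_\top$ maps $\Cn n(f')$ into $\Delta$. The two projections are jointly injective, so $\Cn n(f')=\Delta$ if and only if $\Cn n(f)=\Delta$. Finally, trivial $\Lambda^{n-1}$-coverings are $n$-fold coverings, by (C1) and Proposition \ref{PropLambda}.
\end{proof}

\subsection{Higher coverings are $\Gamma^{n-1}$-coverings}\label{SecCharacterization}
As in \cite[Proposition 4.2.1]{RenII}, we use a section over a free codomain. The proof given there relies on the free action of a group of paths on a free rack or quandle, which is not available in a general variety. Instead, we move a given element, one vertex at a time, until it lies on a section.

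\begin{proposition}\label{PropFree}
Let $n\geq1$ and let $f\colon A\to E$ be an $n$-fold covering such that each $E_S$ is empty or free on a non-empty set. Then $f$ is a trivial $\Lambda^{n-1}$-covering.
\end{proposition}
\begin{proof}
Let $\delta=\Cn{n-1}(A)\cap\theta_n$, a congruence contained in every $\theta_i$. We must show that each pair $(a,b)\in\delta$ satisfies $a=b$. On $\F(A_\top)$, write $\equiv'$ for the congruence defined by $\theta_1,\dots,\theta_{n-1}$, and $\equiv$ for its intersection with $\hat\theta_n$. Since $\Cn n(f)=\Delta$, elements related by $\equiv$ have the same value.

By Proposition \ref{PropNormalForm} there is $t\equiv'\gen a$ with $\ev t=b$. By Lemma \ref{LemSections}(2), $f$ has a section $\sigma$ by homomorphisms. For any such section, the endomorphism $\rho=\sigma f$ of $A_\top$ preserves each $\theta_i$, and $\rho(d)\mathrel{\theta_n}d$ for all $d$. Put $c=\rho(a)=\rho(b)$ and $t'=\F(\rho)(t)$. Then
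\begin{equation}\label{EqSection}
t'\equiv'\gen c,\qquad t'\mathrel{\hat\theta_n}t,\qquad\ev t'=c.
\end{equation}
If $c=a$, then $t'\equiv t$, so $b=a$. Thus \emph{a pair in $\delta$ is diagonal as soon as its first element lies on a section.}

Suppose that $\W$ has heads, and list the vertices as in Lemma \ref{LemSections}. Assume that we have a pair $(a,b)\in\delta$ and a section $\sigma$ with $\sigma f(a_T)=a_T$ for all $T$ preceding $S$. We construct a new pair $(a',b')\in\delta$ and a new section for which this also holds at $S$, in such a way that $a'=b'$ implies $a=b$. Running through all the vertices then reduces the proof to the case just treated.

Write $f(a_S)=s(\bz)$ for a non-empty tuple $\bz$ of distinct free generators of $E_S$, and choose $j$, $p$, $q$ for $s$ in $\W$. By Remark \ref{RemCorrection} we may assume that $q(s(\bz),\bz)\eV z_j$, and we can find a term $P$ with
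\[
P(x',x,\bz)\eW p(x',\bz),\qquad P(q(x,\bz),x,\bz)\eV x.
\]
Lift $\bz$ to a tuple in $E_\top$, and let $\bc$ be the image of this lift under $\sigma$. Put $a'=q(a,\bc)$ and $b'=q(b,\bc)$, so that $(a',b')\in\delta$. If $a'=b'$, then (C3) gives
\[
a=P(a',a,\bc)=P(a',b,\bc)=P(b',b,\bc)=b.
\]
For $T$ preceding $S$, the homomorphism $\sigma f$ fixes $a_T$ and $\bc_T$, so it fixes $a'_T$. Moreover $f(a'_S)=q(s(\bz),\bz)=z_j$ is a free generator. By Lemma \ref{LemSections}(2), there is a section that agrees with $\sigma$ before $S$ and sends $z_j$ to $a'_S$. This completes the construction.

Suppose now that $\W$ is Mal'tsev, and put $t''=u_0(m(t,t',\gen c),t,\gen a)$. By \eqref{EqMaltsev} and \eqref{EqSection},
\[
t''\equiv' u_0\bigl(m(\gen a,\gen c,\gen c),\gen a,\gen a\bigr)=\gen a,\qquad t''\mathrel{\hat\theta_n}u_0\bigl(m(t,t,\gen a),t,\gen a\bigr)=\gen a.
\]
So $t''\equiv\gen a$. Using (C3), we conclude that $a=\ev t''=u_0(b,b,a)=u_0(b,b,b)=b$.
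\end{proof}

\begin{theorem}\label{ThmMain}
Let $\W$ be a subvariety of a variety $\V$. Suppose that $\W$ has heads or is Mal'tsev, and that $\Gamma^0$ is strongly Birkhoff. Then, for every $n\geq1$:
\begin{enumerate}
\item an $n$-fold extension is a $\Gamma^{n-1}$-covering if and only if it is an $n$-fold covering, that is, if and only if $[\theta_1,\dots,\theta_n]_\W=\Delta$;
\item $\Gamma^n$ exists and is strongly Birkhoff, and its reflector divides the top algebra by $[\theta_1,\dots,\theta_n]_\W$.
\end{enumerate}
The hypotheses hold for every pair of varieties of right quasigroups.
\end{theorem}
\begin{proof}
We have $\Gamma^0=\Lambda^0$. Suppose that $\Gamma^{n-1}=\Lambda^{n-1}$. By Proposition \ref{PropPullback}, every $\Gamma^{n-1}$-covering is an $n$-fold covering. Conversely, pull an $n$-fold covering back along an extension as in Lemma \ref{LemCubes}(4). The result is an $n$-fold covering by Proposition \ref{PropPullback}, and it is trivial by Proposition \ref{PropFree}. This proves (1). Proposition \ref{PropLambda} then gives $\Gamma^n=\Lambda^n$ and (2). The last sentence follows from Example \ref{ExHeads} and Proposition \ref{PropBirkhoff}.
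\end{proof}

\begin{corollary}
For every pair of varieties of racks $\W\subseteq\V$ and every $n\geq1$, the $n$-fold central extensions are described by the identities of Theorem \ref{ThmBalanced} or Theorem \ref{ThmUnbalanced}. Whether a given $n$-fold extension is central does not depend on $\V$. If $\W$ is finitely based, the number of identities needed is finite and independent of $n$.\qed
\end{corollary}

\subsection{The role of the hypotheses}
We now drop Convention \ref{ConvStanding}. Relative to sets, the range of Theorem \ref{ThmMain} can be determined exactly. Call an algebra \emph{trivial} if each basic operation returns its first argument.

\begin{theorem}\label{ThmSet}
Let $\V$ be a variety without constants that contains all trivial algebras, and let $\W$ be the subvariety they form. The following conditions are equivalent:
\begin{enumerate}
\item for each basic operation $\omega$ there is a term $u(x',x,\by)$, with leftmost variable $x'$, such that $u(\omega(x,\by),x,\by)\eV x$;
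\item $\Gamma^0$ is strongly Birkhoff;
\item the conclusions of Theorem \ref{ThmMain} hold for all $n$;
\item a surjection $f$ is a $\Gamma^0$-covering provided that $\omega(a,\bc)=\omega(a,\bc')$ for all basic operations $\omega$, all $a$, and all $\bc$, $\bc'$ with $f(\bc)=f(\bc')$.
\end{enumerate}
\end{theorem}
\begin{proof}
Here the path terms are the terms whose leftmost variable is the first one. Say that $b$ is \emph{reachable} from $a$ if $b=u(a,\bc)$ for a path term $u$. This is the preorder generated by the steps $a\to\omega(a,\bc)$.

Under (1), reachability is symmetric. It is then a congruence with trivial quotient, so it equals $\Cn0$, and (2) follows from Lemma \ref{LemPaths}. The variety $\W$ has heads, with $p=q=x$, so (2) implies (3).

For $f$ as in (4), induction on the path term $u$ shows that $u(a,\bc)=u(a,\bc')$ whenever $f(\bc)=f(\bc')$. So $f$ is a $1$-fold covering, and (3) implies (4).

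Suppose that (1) fails for $\omega$. Let $B=\F(x,\by)$, and let $U\subseteq B$ be the set of elements reachable from $\omega(x,\by)$. Then $x\notin U$. Form the product of $B$ with the trivial algebra $\{0,1\}$, and identify $(b,0)$ with $(b,1)$ for each $b\in U$. This is a congruence, because $U$ is closed under reachability. Let $A$ be the quotient. The projection $f\colon A\to B$ satisfies the proviso in (4).

Let $E\to B$ be any surjection, and lift $x$ and $\by$ to $\tilde x$ and $\tilde\by$. In $E\times_BA$, the elements $(\tilde x,(x,0))$ and $(\tilde x,(x,1))$ are distinct and have the same image in $E$. They are related by $\Cn0$, since $\omega(-,(\tilde\by,(\by,0)))$ sends them to the same element. A trivial covering has no such pair of elements. So $f$ is not a $\Gamma^0$-covering, and (4) fails.
\end{proof}

Thus the theorems of Even and Renaud extend to all right quasigroups, but not to all algebras with one operation satisfying (R2). Indeed, a constant operation on a two-element set satisfies (R2) and violates (1).

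One might hope that the strong Birkhoff condition alone suffices, with no hypothesis on $\W$. This is false, even if $\Gamma^1$ is strongly Birkhoff as well.

\begin{example}\label{ExPointed}
Let $\V$ be the variety of quandles with a constant $o$ such that $x\op o=x$, and let $\W$ be the subvariety of pointed trivial quandles. Congruences, pullbacks, $\Cn0$ and the condition of Definition \ref{DefCovering} are the same as for $\SET\subseteq\QND$. So $\Gamma^0$ is strongly Birkhoff, and each $\Gamma^0$-covering is a quandle covering.

Conversely, each quandle covering in $\V$ is a $\Gamma^0$-covering. It suffices to show that such a covering $f\colon A\to\F(X)$ is trivial. Let $G$ be the free group on $X$. It acts on $\F(X)$ and on $A$ by symmetries, and maps onto $\Inn(A)$. The disjoint union of $G$ under conjugation and $G$ under right translation is an algebra of $\V$, in which the second copy acts trivially and has $o$ as its neutral element. Mapping $\F(X)$ to it shows that the stabilizer in $G$ of $x\in X$ is generated by $x$, and that the stabilizer of $o$ is trivial. These stabilizers fix the corresponding fibres of $f$ pointwise, by idempotency. Every orbit of $\F(X)$ meets $X\cup\{o\}$, so $\Cn0(A)\cap\Eq(f)=\Delta$, as required. It follows that centralization is computed as in $\QND$, so $\Gamma^1$ exists and is strongly Birkhoff.

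Now let $A_\top=\{o,c,d,e,e'\}$, where $\sym c=\sym d$ is the transposition $\tau$ of $e$ and $e'$, and all other symmetries are the identity. Map $A_\top$ onto the trivial quandle $\{0,1\}^2$ by
\[
o\mapsto(0,0),\qquad c\mapsto(0,1),\qquad d\mapsto(1,0),\qquad e,e'\mapsto(1,1).
\]
The two coordinates define a double extension $A$ in $\V$ whose last vertex is a point. An element over $(i,j)$ has symmetry $\tau^{i+j}$. Hence \eqref{EqRenaud} holds, and $A$ is a double covering.

Suppose that $A$ is a $\Gamma^1$-covering, and let $A'$ be a trivial pullback of it. By Lemmas \ref{LemCubes}(3) and \ref{LemSections}(1), the morphism $A'\to A$ has a section $\sigma$, as a morphism of squares of sets, with $\sigma(o)=o$. Then $o\mathrel{\theta_1}\sigma(c)\mathrel{\theta_2}\sigma(e)$. So $\sigma(e)\op\sigma(c)$ is related to $\sigma(e)\op o=\sigma(e)$ by the centralizing congruence of $\theta_1$, and to $\sigma(e)\op\sigma(e)=\sigma(e)$ by $\theta_2$. Triviality forces $\sigma(e)\op\sigma(c)=\sigma(e)$, whence $e\op c=e$. This contradicts $e\op c=e'$.
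\end{example}

\section{Further developments}\label{SecFurther}
We have not characterized the varieties $\W$ for which the conclusions of Theorem \ref{ThmMain} hold whenever $\Gamma^0$ is strongly Birkhoff. This class contains the varieties with heads and the Mal'tsev varieties, and by Example \ref{ExPointed} it does not contain pointed sets.

Since every $\Gamma^n$ in Theorem \ref{ThmMain} is admissible, the fundamental theorem of categorical Galois theory is available at each level. It would be useful to compute the resulting Galois groupoids relative to involutive, medial or nilpotent quandles, and to express them through Hopf formulae in the manner of \cite{EGV}. Theorem \ref{ThmBalanced} provides generators for the centralizing congruences that such formulae would involve.

\end{document}
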